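\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\QDL}{QDL}

\title{The Bonahon--Wong--Yang volume conjecture and its generalization\\ for once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
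For every pseudo-Anosov diffeomorphism of the once-punctured torus, we prove the Bonahon--Wong--Yang volume conjecture for all but finitely many characters. We also prove its generalization by Pandey and Wong for small cone angles, with the torsion term. No assumption on the volume is needed. Exceptional characters do occur, and the generalized conjecture is false for the twice-punctured torus.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi$ be a pseudo-Anosov diffeomorphism of an oriented punctured surface $\Sigma$, with mapping torus $M_\varphi$, and let $q=e^{2\pi i/n}$ with $n$ odd. An irreducible $\varphi$-invariant $\mathrm{SL}(2;\CC)$-character $r$ and invariant puncture weights $p_v$ determine a representation of the Kauffman bracket skein algebra which is isomorphic to its pull-back by $\varphi$. Bonahon, Wong and Yang \cite{BWY1} normalize the intertwiner $\Lambda^q_{\varphi,r,p_v}$ by $|\det|=1$ and study the modulus of its trace. If the loop $\mu_v$ around the puncture $v$ has $\Tr r(\mu_v)=-e^{h_v}-e^{-h_v}$, the possible weights are
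$$p_v=2\cosh\frac{h_v+2\pi i m_v}{n},\qquad m_v\in\ZZ,\quad |m_v|\le\frac{n-1}2 .$$
By a \emph{hyperbolic component} we mean an irreducible component of the set of $\varphi$-invariant characters that contains a character coming from the complete hyperbolic structure on $M_\varphi$.

\begin{conjecture}[Conjecture 6, \cite{BWY1}]\label{BWY}
If $r$ lies in a hyperbolic component and all $m_v=0$, then $\frac{4\pi}n\ln|\Tr\Lambda^q_{\varphi,r,p_v}|\to\Vol(M_\varphi)$.
\end{conjecture}

Pandey and Wong let $m_v$ vary with $n$, in such a way that $4\pi m_v/n$ converges. Put $\theta_v^{(n)}=|4\pi m_v/n|$ and $\theta_v=\lim\theta_v^{(n)}$.

\begin{conjecture}[Conjecture 1.2, \cite{PW}]\label{PW}
If $r$ is generic and there is a hyperbolic cone manifold $M_{\varphi,\theta_v}$ with angles $\theta_v$ along the $\mu_v$, then $\frac{4\pi}n\ln|\Tr\Lambda^q_{\varphi,r,p_v}|\to\Vol(M_{\varphi,\theta_v})$.
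\end{conjecture}

For the diffeomorphism $LR$ of the once-punctured torus $\Sigma_{1,1}$, these conjectures are proved in \cite{BWY2} and \cite{PW} respectively; see also \cite{BB} for the quantum hyperbolic invariants of the same manifold. A proof of Conjecture \ref{BWY} for a large family of diffeomorphisms of $\Sigma_{1,1}$ is announced in \cite{BWY1}. According to \cite{PW}, it requires an assumption on the volume. Pandey \cite{Pa} treats the four-punctured sphere, assuming that the volume is within a fixed constant of the bound given by the number of tetrahedra. Garoufalidis and Yu \cite{GY} relate Conjecture \ref{BWY} to the quantum modularity conjecture and give numerical evidence.

Our main result applies to all pseudo-Anosov diffeomorphisms of $\Sigma_{1,1}$. Let $\Tor(M_\varphi,\mu_v,\theta)$ denote the adjoint twisted Reidemeister torsion of the holonomy of $M_{\varphi,\theta}$ with respect to $\mu_v$.

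\begin{theorem}\label{main}
Let $\varphi$ be a pseudo-Anosov diffeomorphism of $\Sigma_{1,1}$. There is $\theta_0>0$ such that, for all but finitely many $r$ in the hyperbolic components and whenever $\theta_v<\theta_0$,
$$\big|\Tr\Lambda^q_{\varphi,r,p_v}\big|=C(n)\,\frac{e^{\frac n{4\pi}\Vol(M_{\varphi,\theta_v^{(n)}})}}{\big|\Tor(M_\varphi,\mu_v,\theta_v^{(n)})\big|^{1/2}}\Big(1+O\Big(\frac1n\Big)\Big),$$
where $C(n)$ lies between two positive constants. If $\varphi\in\mathrm{SL}(2;\ZZ)$ has odd trace, this holds for every irreducible invariant character given by a periodic edge weight system, on any component.
\end{theorem}

\begin{corollary}
For every hyperbolic once-punctured torus bundle and generic $r$ in a hyperbolic component, Conjecture \ref{BWY} holds, and Conjecture \ref{PW} holds for all sufficiently small cone angles.
\end{corollary}

An explicit formula for $C(n)$ is given in Proposition \ref{asym}. The next result shows that the finite exceptional set cannot be removed, and that neither conjecture holds in full.

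\begin{theorem}\label{false}
\begin{enumerate}
\item Let $\varphi=(LR)^3$. A hyperbolic component contains an irreducible character $r$ with $\Tr r(\mu_v)=34/9$ for which the limit in Conjecture \ref{BWY} does not exist.
\item Conjecture \ref{PW} is false for a diffeomorphism of the twice-punctured torus.
\end{enumerate}
\end{theorem}

Part (1) comes from a cancellation among finitely many leading terms. Cancellations of this kind were discovered by Bonahon, Wong and Yang, who restricted their conjecture to hyperbolic components in order to exclude them \cite[\S2]{BWY1}.

We do not obtain the whole range $[0,2\pi)$ for every $\varphi$, and our $\theta_0$ is not effective. However, the proof works at every angle at which a classical volume inequality holds (Definition \ref{dom}). For $LR$ this inequality is immediate at all angles in $[0,2\pi)$, so the theorem of \cite{PW} is a special case.

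As in \cite{Oh,WY,PW}, we use Poisson summation and the saddle point method. The difficulty is that the terms of the state sum can be exponentially larger than the sum. Instead of constructing explicit contours, we lower arbitrary contours by Morse theory, in the spirit of Pham \cite{Ph}. The only obstacles are solutions of the gluing equations and their degenerations. We control these by volume rigidity, for $M_\varphi$ and for two-bridge link complements.

\section*{Plan of this paper}
Section \ref{pre} collects the facts we need on quantum dilogarithms. Section \ref{exp} prepares the state sum for Poisson summation. Section \ref{geo} studies the potential function and proves the volume inequality. Sections \ref{lead} and \ref{other} estimate the Fourier coefficients. Theorems \ref{main} and \ref{false} are proved in Section \ref{fin}.

\section{Preliminary}\label{pre}

Throughout, $\hbar=4\pi/n$. The Bloch--Wigner function $D$ is continuous on $\CC\cup\{\infty\}$ and vanishes on $\RR\cup\{\infty\}$.

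\subsection{Quantum dilogarithm functions}
For $v^n=1+u^n\ne0$, the function $\QDL^q(u,v|s)=v^{-s}\prod_{t=1}^s(1+uq^{-2t})$ is $n$-periodic in $s$. Put $D^q(u)=\prod_{s=1}^n\QDL^q(u,v|s)$. If $e^A\neq-1$, then $|D^q(qe^{-A/n})|^{1/n}$ has a finite non-zero limit along each class of $n$ modulo $4$ \cite[Proposition 18]{BWY2}.

Let $\Psi(w)=\mathrm{Li}_2^{2/n}\big(\frac{\pi-w}2\big)$, where $\mathrm{Li}_2^{2/n}$ is the big continuous quantum dilogarithm of \cite{BWY2}. By Propositions 3 and 4 of that paper, $\Psi$ is meromorphic, its zeros lie in $(\pi,\infty)$, its poles lie in $(-\infty,-\pi)$, and
\begin{equation}\label{fe}
\Psi(w+\tfrac\hbar2)=(1+e^{-iw})\Psi(w-\tfrac\hbar2),\qquad \Psi(w+2\pi)=(1-i^ne^{-inw/2})\Psi(w).
\end{equation}
Moreover, locally uniformly in the strip $|\re w|<\pi$,
\begin{equation}\label{sc}
\Psi(w)=e^{f(w)/i\hbar+O(\hbar)},\qquad f(w)=\mathrm{li}_2(z),\quad z=-e^{-iw},
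\end{equation}
where $\mathrm{li}_2$ is the classical dilogarithm. If $e^V=1+e^{-A}$, then \eqref{fe} gives
\begin{equation}\label{qdl}
\QDL^q(qe^{-A/n},e^{V/n}|s)=e^{-Vs/n}\,\Psi(\hbar s-iA/n)/\Psi(-iA/n).
\end{equation}

\subsection{Heights}
Let $F$ be a meromorphic function depending on $n$. Its \emph{height} at a point $w$ is
$$H_F(w)=\inf_U\ \limsup_{n\to\infty}\ \hbar\ln\sup_U|F|\in[-\infty,\infty],$$
where $U$ runs over the neighborhoods of $w$. This function is upper semicontinuous. Where it is less than $\infty$, $F$ is holomorphic on a fixed neighborhood for large $n$.

Continue $f$ analytically to $\Omega=\CC\setminus\big((-\infty,-\pi]\cup[\pi,\infty)\big)$.

\begin{lemma}\label{height}
On $\Omega$ we have $e^{-if'}=1-z$ and $\im f=D(z)+\im w\,\re f'$, and $\hbar\ln|\Psi|\to\im f$ locally uniformly. Moreover, $H_\Psi(\pi)\le0$.
\end{lemma}
\begin{proof}
The two identities hold on the strip by direct computation, and on $\Omega$ by analyticity. The convergence holds on the strip by \eqref{sc}. Off the real axis, we move horizontally from the strip using the first equation in \eqref{fe}. This produces a Riemann sum for the integral of $\ln|1-z|=\im f'$.

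The function $\Psi$ is holomorphic near $\pi$, and $\im f\to0$ at $\pm\pi$. The left half of a small circle $|w-\pi|=t$ lies in $\Omega$. On the right half, $w-2\pi\in\Omega$ and $|\Psi(w)|\le2e^{2\pi t/\hbar}|\Psi(w-2\pi)|$. Apply the maximum principle and let $t\to0$.
\end{proof}

\section{Explicit formula of the invariants}\label{exp}

\subsection{The state sum}
Up to conjugation and a sign, which affects neither side of Theorem \ref{main}, $\varphi=\varphi_1\cdots\varphi_k$ is a word containing both $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Indices are taken modulo $k$, and we write $h,m$ for $h_v,m_v$. Let $\varepsilon_j=-1$ if $\varphi_j=L$ and $\varepsilon_j=1$ if $\varphi_j=R$. Define a vector $\delta$ and a symmetric integer matrix $B$ by
$$\delta_j=\frac{\varepsilon_{j+1}-\varepsilon_j}2,\qquad (Bw)_j=\Big(1+\frac{\varepsilon_j+\varepsilon_{j+1}}2\Big)w_j-\varepsilon_jw_{j-1}-\varepsilon_{j+1}w_{j+1}.$$
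We call $j$ a \emph{hinge} if $\delta_j\ne0$. Note that $B_{jj}\equiv\delta_j\pmod 2$.

A periodic edge weight system \cite{BWY1} is a $k$-periodic sequence $(a_j,b_j,c_j)\in(\CC^*)^3$ in which each term is obtained from the preceding term $(a,b,c)$ as
$$\big(b^{-1},(1+b)^2a,(1+b)^{-2}b^2c\big)\ \text{ if }\varphi_j=L,\qquad \big(c^{-1},(1+c)^2b,(1+c)^{-2}c^2a\big)\ \text{ if }\varphi_j=R.$$
The product $a_jb_jc_j=e^h$ is constant. Eliminating $b_j$ and $c_j$ and putting $u_j=a_j^{-1}$, these conditions become
\begin{equation}\label{weights}
(1+u_j)^2=e^{h\delta_j}\prod\nolimits_tu_t^{B_{jt}},\qquad u_j\ne0,-1.
\end{equation}
Suppose $r$ is given by such a system. Fix any logarithms with $e^{-A_j}=u_j$ and $e^{V_j}=1+u_j$, and put
$$\lambda=\frac{2V+BA-h\delta}{2\pi i}\in\ZZ^k,\qquad \omega=-e^{\pi i/n}.$$
Thus $\omega^2=q$ and $\omega^n=1$.

\begin{proposition}\label{sum}
We have $|\Tr\Lambda^q_{\varphi,r,p_v}|=n^{-k/2}\prod_j|D^q(qe^{-A_j/n})|^{-1/n}\,|\Sigma_n|$, where
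$$\Sigma_n=\sum_{s\in(\ZZ/n)^k}\omega^{s\cdot Bs+(\lambda-m\delta)\cdot s}\prod_j\QDL^q(qe^{-A_j/n},e^{V_j/n}|s_j).$$
\end{proposition}
\begin{proof}
First choose logarithms of the weights that have sum $h+2\pi im$ and satisfy the logarithm of the recursion for $j=1,\dots,k$. Those at stage $0$ exceed those at stage $k$ by some $2\pi i(\hat l,\hat m,\hat n)$, and
$$\lambda-m\delta=\big(\varepsilon_1\hat l,\ 0,\dots,0,\ \tfrac12(-\varepsilon_1\hat l-\hat m+\hat n)\big).$$
For these logarithms the formula is \cite[Proposition 32]{BWY1}, with $s_j$ equal to twice the $j$-th summation index.

It remains to see that the right-hand side is independent of the logarithms. Adding $2\pi i$ to $V_j$ adds $2$ to $\lambda_j$ and leaves each term unchanged. Adding $2\pi i$ to $A_j$ adds the $j$-th column of $B$ to $\lambda$, and replaces $\QDL^q(u,v|s_j)$ by $\QDL^q(u,v|s_j+t)/\QDL^q(u,v|t)$, where $t=\frac{n+1}2$. The denominator cancels against the change in $|D^q|^{1/n}$. Shifting $s_j$ by $t$ then restores the sum, up to a power of $\omega$.
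\end{proof}

\subsection{Poisson summation}
Put $\eta_n=2\pi m/n$ and $\eta=\lim\eta_n$, so that $\theta_v=2|\eta|$. The \emph{potential function} is
$$S_\eta(w)=\sum_jf(w_j)+Q_\eta(w),\qquad Q_\eta(w)=-\tfrac14w\cdot Bw+\tfrac\eta2\,\delta\cdot w.$$
For $\nu\in\ZZ^k$, and with $W=w+iA/n$, define
$$F_\nu(w)=e^{(Q_\eta(w)+\pi\nu\cdot w)/i\hbar}\prod_j\Psi(w_j),\qquad G_n(w)=\exp\Big(\frac{Q_{\eta_n}(W)-Q_\eta(w)}{i\hbar}+\frac{(\pi i\lambda-V)\cdot W}{4\pi}\Big).$$
The function $G_n$ is entire and is $e^{o(n)}$ on compact sets. Let $p\in\{0,1\}^k$ satisfy $p\equiv\lambda+(1-m)\delta\pmod2$, and put
$$\rho_j=(1+i^ne^{-A_j/2})\,e^{-V_j/2}\ne0.$$

Each class in $(\ZZ/n)^k$ has a unique representative $s=s'+\frac n2\mathbf e$ with $\mathbf e\in\{0,1\}^k$, $s'\in\ZZ^k+\frac12\mathbf e$ and $|s'_j|<n/4$. Set $W=\hbar s'$. The sign in $\omega$ contributes $e^{\pi ip\cdot s}$. By \eqref{fe} and \eqref{qdl}, the corresponding term of $\Sigma_n\prod_j\Psi(-iA_j/n)$ is
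\begin{equation}\label{term}
\Big(e^{\pi in\,\mathbf e\cdot B\mathbf e/4}\;i^{(np+\lambda-m\delta)\cdot\mathbf e}\prod_j\rho_j^{\mathbf e_j}\Big)\,e^{\pi i(B\mathbf e+p)\cdot W/\hbar}\,F_0(w)\,G_n(w).
\end{equation}
Let $\mathcal L_j$ be the set of values taken by $w_j$ for fixed $\mathbf e$, and let $T_j=(-1)^{\mathbf e_j}e^{2\pi iW_j/\hbar}$. We use a Poisson formula with only finitely many Fourier coefficients.

\begin{lemma}\label{poisson}
Let $a>0$, let $\xi>0$ be sufficiently small, and let $N\ge1$. For large $n$ there are complex measures $\mu',\mu''$ such that every entire function $g$ satisfies
$$\hbar\sum_{\mathcal L_j}\Psi g=\sum_{|t|\le N}\int_{-\pi+\xi}^{\pi-\xi}\Psi g\,T_j^t\,dw_j+\int g\,d\mu'+\int g\,d\mu''.$$
Here $\mu'$ is supported within $2\xi$ of $\pm\pi$ and has mass $O(e^{a/\hbar})$. The measure $\mu''$ is supported in $\{|\re w_j|\le\pi,\ |\im w_j|\le\xi\}$ and has mass $O(e^{(2-2\pi N\xi)/\hbar})$.
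\end{lemma}
\begin{proof}
Integrate $\Psi g/(T_j-1)$ around a rectangle with horizontal sides $\im w_j=\pm\xi$. Choose its vertical sides within $\hbar$ of $\pm(\pi-\xi)$, so that $T_j<0$ on them. The result is the part of the left-hand side coming from points inside the rectangle. On the upper and lower halves respectively, write
$$\frac1{T_j-1}=-\sum_{t=0}^NT_j^t+\frac{T_j^{N+1}}{T_j-1},\qquad \frac1{T_j-1}=\sum_{t=1}^NT_j^{-t}+\frac{T_j^{-N}}{T_j-1},$$
and move the integrals of the finite sums to the real axis.

The remainders on the horizontal sides define $\mu''$. Its mass is as stated because $\im f<2$ there. The measure $\mu'$ accounts for the remainders on the vertical sides, the two short real segments at the ends, and the points of $\mathcal L_j$ outside the rectangle. At all these points $|\Psi|=O(e^{a/\hbar})$ by Lemma \ref{height}. For points of $\mathcal L_j$ near $-\pi$ we also use \eqref{fe}, whose second factor on $\mathcal L_j$ is $1\pm ie^{-A_j/2}\neq0$.
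\end{proof}

\section{Geometry of the potential function}\label{geo}

\subsection{Critical points and cone structures}
The layered triangulation of $M_\varphi$ has one tetrahedron between each pair of consecutive letters $\varphi_j,\varphi_{j+1}$. Give it the complex angles
\begin{equation}\label{angles}
\alpha_j=\pi-w_j,\qquad\alpha_j'=\tfrac12\big((Bw)_j-\eta\delta_j\big),\qquad\alpha_j''=w_j-\alpha_j',
\end{equation}
with $\alpha_j$ on the two exchanged diagonals. For $\eta=0$ this is Gu\'eritaud's parametrization \cite[\S5]{Gu}.

Each maximal string of tetrahedra $a,\dots,b$ joined by letters $R$, possibly with $a=b$, gives an edge with angle sum $\alpha_{a-1}+2\sum_{j=a}^b\alpha_j'+\alpha_{b+1}$. The remaining edges are described in the same way by $L$ and $\alpha''$. All these sums telescope to $2\pi$. Below the fiber between tetrahedra $j$ and $j+1$, the three edges have angles $\pi-w_j$, $\pi+w_{j+1}$ and $\pi+w_j-w_{j+1}-\eta$. Since $\mu_v$ crosses each edge twice, its logarithmic holonomy is $\pm2i\eta$.

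Put $z_j=e^{i\alpha_j}=-e^{-iw_j}$ and $\Vol(z)=\sum_jD(z_j)$. We have $\partial_jS_\eta=i\log(1-z_j)-\alpha_j'$. Hence $e^{-2i\partial_jS_\eta}$ is the ratio of the two sides of the equation
\begin{equation}\tag{$E_j$}
(1-z_j)^2=e^{i\eta\delta_j}\prod\nolimits_t(-z_t)^{B_{jt}}.
\end{equation}
By Lemma \ref{height},
\begin{equation}\label{imS}
\im S_\eta=\Vol(z)+\sum\nolimits_j\im w_j\,\re\partial_jS_\eta .
\end{equation}

Call a critical point \emph{positive} if $0<\re w_j<\pi$ for all $j$. At such a point $\im z_j>0$, and $i\alpha_j,i\alpha'_j,i\alpha''_j$ are the principal logarithms of the shapes $z_j,\frac1{1-z_j},1-\frac1{z_j}$. So it gives the cone manifold $M_{\varphi,2|\eta|}$, whose volume is $\im S_\eta$.

For $\eta=0$ a positive critical point exists. Indeed, the triangulation is geometric for the complete structure \cite{Gu}. The linear angle equations have a solution space of dimension $k+1$ \cite{NZ}, so every solution has the form \eqref{angles}, and completeness forces $\eta=0$.

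\subsection{Hessian of the potential function}
On the region $0<\re w_j<\pi$ we have $\im\Hess S_\eta=-\mathrm{diag}\big(\im\frac1{1-z_j}\big)<0$. Thus $\im S_\eta$ is strictly concave in $x=\re w$ and strictly convex in $y=\im w$ there. In particular, a positive critical point is non-degenerate and persists when $\eta$ is perturbed.

The matrix $2\Hess S_\eta$ is a periodic Jacobi matrix with off-diagonal coefficients $\varepsilon_j=\pm1$. By Hill's formula its determinant is $\pm\det(I-\mathcal M)$, where $\mathcal M$ is the monodromy of the linearized recursion $(E_j)$. By \eqref{weights}, this recursion is the action of $\varphi$, in shear coordinates, on the characters with fixed boundary trace. The torsion formula for fibered manifolds \cite{Po,Du}, normalized as in \cite{PW}, therefore gives
\begin{equation}\label{tor}
\det(2\Hess S_\eta)=\pm\det(I-\mathcal M)=\pm\Tor(M_\varphi,\mu_v,2|\eta|).
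\end{equation}

\subsection{Critical values of the potential function}

\begin{definition}\label{dom}
A \emph{generalized solution} is a point $z\in(\CC^*)^k$ such that, for each $j$, either $z_j=1$ or $(E_j)$ holds. We call $\eta\in(-\pi,\pi)$ \emph{dominant} if $S_\eta$ has a positive critical point $w^*$, with shapes $z^*$, and $\Vol(z)<\Vol(z^*)$ for every generalized solution $z\ne z^*$.
\end{definition}

For $\varphi=LR$ we have $B=I$. For $|\eta|<\pi$, each $(E_j)$ is then a quadratic equation with two non-real roots $z_j^{\pm1}$, which have opposite volumes. So every $\eta\in(-\pi,\pi)$ is dominant.

\begin{lemma}\label{compact}
Consider a sequence in $(\CC^*)^k$ such that, for each $j$, either $z_j=1$ throughout or the ratio of the two sides of $(E_j)$ tends to $1$. Suppose that it converges in $(\CC\cup\{\infty\})^k$. Replacing the coordinates $0$ and $\infty$ of the limit by $1$ gives a generalized solution, whose volume is $\lim\Vol(z)$.
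\end{lemma}
\begin{proof}
Put $y_j=\ln|z_j|$, $y_j^-=-\varepsilon_jy_{j-1}$ and $y_j^+=-\varepsilon_jy_j$. Unless $z_j=1$ throughout,
\begin{equation}\label{trop}
\ln\frac{|1-z_j|^2}{|z_j|}=y_j^-+y_{j+1}^+-\tfrac12(y_j^++y_{j+1}^-)+o(1).
\end{equation}
We claim that $d_j=y_j^+-\max(y_j^-,0)$ is bounded above. If $d_j\ge1$, then \eqref{trop} applies and its left side is $y_j^++O(1)$. Now $y_{j+1}^-=-y_j^+$ if $j$ is a hinge, and $y_{j+1}^-=y_j^+$ otherwise. In both cases we get
$$d_{j+1}=d_j+\max(-y_j^-,0)+O(1).$$
So a large value of $d$ loses at most $O(1)$ at each step. After a hinge $j$ it doubles, up to $O(1)$, since $-y^-_{j+1}\ge d_j$. This contradicts periodicity and proves the claim. Reading the word backwards, $y_j^--\max(y_j^+,0)$ is also bounded above.

Suppose now that $\lim z_j\notin\{0,1,\infty\}$. By these two bounds, $y_j^-$ and $y_{j+1}^+$ are bounded above. By \eqref{trop} their sum is bounded, so both are bounded. Thus $z_{j\pm1}$ converge in $\CC^*$, and $(E_j)$ holds in the limit. The last assertion follows from the continuity of $D$.
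\end{proof}

\begin{proposition}\label{zero}
The set of dominant $\eta$ is open and contains $0$.
\end{proposition}
\begin{proof}
Let $\eta$ be dominant. Take generalized solutions for parameters $\eta'\to\eta$, each with volume at least that of the perturbed positive critical point. By Lemma \ref{compact} they converge to $z^*$. By non-degeneracy they eventually coincide with the perturbed point. This proves openness.

For $\eta=0$ we use three known results.
\begin{enumerate}
\item[(a)] For an ideal triangulation of a cusped hyperbolic manifold, every solution in $\CC\setminus\{0,1\}$ of the multiplicative edge equations has volume at most the hyperbolic volume. Equality holds only for the complete structure \cite{Fr}.
\item[(b)] If the triangulation is geometric, the complete structure is the unique maximum of the volume among non-negative angle structures (Casson and Rivin; see \cite{FG}).
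\item[(c)] Suppose that there is a hinge $j$ with $a<j<b$. Two copies of each of the tetrahedra $a+1,\dots,b-1$, layered on the four-punctured sphere and folded at both ends, form a geometric triangulation of a two-bridge link complement. The angles \eqref{angles} with $\eta=0$ and $w_a=w_b=\pi$ satisfy its edge equations identically, and the dihedral angles of its complete structure have this form \cite[Appendix]{Gu}.
\end{enumerate}
Let $z$ be a generalized solution. Equation $(E_j)$ says that $e^{2i\alpha_j'}$ and $e^{2i\alpha_j''}$ are the squares of the corresponding shapes, and only these squares enter the edge equations. So if no $z_j$ equals $1$, the required inequality is (a).

Otherwise, extend the indices periodically, and let $a<b$ be consecutive indices with $z_a=z_b=1$. Suppose first that there is a hinge strictly between them. Then $z_{a+1},\dots,z_{b-1}$ solve the edge equations of the triangulation in (c). By (a), their total volume is at most half the volume of the link complement. Let $\tilde w_{a+1},\dots,\tilde w_{b-1}\in(0,\pi)$ be the parameters of its dihedral angles.

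If there is no such hinge, then after possibly inverting all the shapes the equations read $z_{j-1}z_{j+1}=(1-z_j)^2$. Hence $z_{a+t}=U_t(x)^2$ for some $x$, where the $U_t$ are the Chebyshev polynomials of the second kind. If $b>a+1$, the condition $z_b=1$ gives $U_{b-a-1}(x)U_{b-a+1}(x)=0$. So $x$ is real, and these tetrahedra have volume zero.

Put $\tilde w_j=\pi$ wherever it has not yet been defined. At such an index the angles \eqref{angles} are non-negative, because $\tilde w_{j\pm1}\in[0,\pi]$. Thus $\tilde w$ gives a non-negative angle structure on $M_\varphi$. It has a degenerate tetrahedron, and its volume is at least $\Vol(z)$. By (b), $\Vol(z)<\Vol(M_\varphi)$.
\end{proof}

From now on $\eta$ is dominant. We write $S=S_\eta$, $Q=Q_\eta$, $v^*=\Vol(z^*)$, and $w^l=w^*+2\pi l$ for $l\in\ZZ^k$. For a set $J$ of indices and $\nu\in\ZZ^k$ supported off $J$, put
$$S^J_{l,\nu}(w)=\sum_{j\notin J}f(w_j-2\pi l_j)+Q(w)+\pi\nu\cdot w.$$
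We denote by $\nabla'$ the gradient in the variables $w_j$ with $j\notin J$.

\begin{lemma}\label{gap}
For every $b>0$ there are $c<v^*$ and $\gamma>0$ with the following property. Let $w$ be at distance at least $b$ from every $w^l$, and let $J=\{j:w_j\in\pi+2\pi\ZZ\}$. If $w_j-2\pi l_j\in\Omega$ for all $j\notin J$ and $|\nabla'S^J_{l,\nu}(w)|\le\gamma/(1+|w|)$, then $\im S^J_{l,\nu}(w)<c$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $c\to v^*$, $\gamma\to0$ and $J$ constant. As in \eqref{imS}, $\im S^J_{l,\nu}(w)=\Vol(z)+o(1)$. Lemma \ref{compact} applies to a subsequence, and dominance forces $z\to z^*$. This contradicts the assumption on the distance.
\end{proof}

\section{Asymptotics of the leading Fourier coefficient}\label{lead}

Let $\Delta$ be a small cube in $w^*+\RR^k$ centered at $w^*$. By concavity, $\im S<v^*$ on $\Delta\setminus\{w^*\}$.

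\begin{proposition}\label{saddle}
With $w$, $z$ and the Hessian evaluated at the positive critical point of $S_{\eta_n}$,
$$\Big|\int_\Delta F_0G_n\,dw\Big|=\frac{(2\pi\hbar)^{k/2}\,e^{\Vol(z)/\hbar}}{|\det\Hess S_{\eta_n}|^{1/2}}\prod_j\Big|(1-z_j)^{\frac{A_j}{4\pi i}}e^{\frac{(\pi i\lambda_j-V_j)w_j}{4\pi}}\Big|\,\Big(1+O\Big(\frac1n\Big)\Big).$$
\end{proposition}
\begin{proof}
Near $\Delta$, by \eqref{sc},
$$F_0G_n=e^{S_{\eta_n}/i\hbar}\exp\Big(\frac{A\cdot\nabla Q_{\eta_n}(w)+(\pi i\lambda-V)\cdot w}{4\pi}\Big)\big(1+O(\tfrac1n)\big).$$
Translate $\Delta$ so that its center is the critical point of $S_{\eta_n}$. The translation tends to $0$, so the region swept by $\partial\Delta$ contributes an exponentially smaller amount. On the new cube, $\im S_{\eta_n}$ has a uniformly non-degenerate maximum at the center, where $\partial_jQ_{\eta_n}=-i\log(1-z_j)$. The formula is now the saddle point approximation.
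\end{proof}

\section{Estimation of other Fourier coefficients}\label{other}

\begin{proposition}\label{descent}
There are $c<v^*$ and a closed polydisc $K\subset\CC^k$ such that the following holds for all sufficiently small $\xi>0$. Let $\nu\in\ZZ^k$, and let $P$ be the cube $[-\pi+\xi,\pi-\xi]^k$ or one of its faces, of any dimension. Then, uniformly in the entire function $G$,
$$\int_PF_\nu G=O\Big(e^{c/\hbar}\sup_K|G|\Big),$$
unless $P$ is the whole cube and $\nu=0$. In that case the same bound holds for $\int_PF_0G-\int_\Delta F_0G$.
\end{proposition}

The implied constant may depend on $\xi$ and $\nu$, but $c$ and $K$ do not. Integrals are taken with respect to the free coordinates of $P$. The proof occupies this section, in which we fix the class of $n$ modulo $4$.

\subsection{Chains}
A moving contour may run into the zeros and poles of $\Psi$, so we allow the integrand to be rewritten by means of \eqref{fe}. Put $\tau_j=e^{\pi w_j/i\hbar}$. This function has period $2\hbar$ and modulus $e^{\pi y_j/\hbar}$. Let $\mathcal F$ be the vector space of functions
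\begin{equation}\label{F}
F=\mathcal R(\tau)\,e^{Q/i\hbar}\prod_j\Psi(w_j-2\pi l_j),\qquad \mathcal R\in\CC\big[\tau_j^{\pm1},(1+\tau_j^4)^{-1}:1\le j\le k\big],
\end{equation}
with $\mathcal R$ independent of $n$. By \eqref{fe}, every $F\in\mathcal F$ has this form for every $l\in\ZZ^k$.

The real points at which $\tau_j$ takes a given value of modulus $1$ become dense as $n\to\infty$, and $\Psi$ has no zeros in $(-\pi,\pi)$. Consequently:
\begin{equation}\label{nopole}
\text{if $H_F(w)<\infty$ and $w_j-2\pi l_j\in(-\pi,\pi]$, then $\mathcal R$ is a Laurent polynomial in $\tau_j$.}
\end{equation}

Let $\Pi_l=w^l+i\RR^k$. At a point of $\Pi_l$ where $H_F<\infty$, use this $l$ in \eqref{F}, and expand $\mathcal R$ in powers of $\tau_j^{-1}$ if $y_j>0$ and of $\tau_j$ if $y_j<0$. If $y_j=0$, no expansion is needed, by \eqref{nopole}. We call the coefficient of $\tau^{Bl}$ the \emph{critical coefficient}. The reason is that $S^\emptyset_{l,Bl}(w+2\pi l)-S(w)$ is a real constant, so that this monomial has a saddle point of height $v^*$ at $w^l$.

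A \emph{chain} is a finite sum $Z=\sum\sigma\otimes F_\sigma$, with $F_\sigma\in\mathcal F$ and with distinct smooth singular simplices $\sigma$ in the complex affine span of $P$. It is \emph{below} a function $\psi$ if $H_{F_\sigma}<\psi$ on each $\sigma$. If its dimension is that of $P$, we put $\int_ZG=\sum\int_\sigma F_\sigma G$. A \emph{wall} is a hyperplane $w_j=\pm(\pi-\xi)$, where $w_j$ is a free coordinate of $P$. We call $Z$ \emph{good} if
\begin{enumerate}
\item[(i)] $\partial Z$ is the sum of a chain below $c$ and a chain each of whose simplices lies in a wall;
\item[(ii)] the critical coefficient of $F_\sigma$ vanishes at every point of $\sigma\cap\Pi_l$, for all $\sigma$ and $l$.
\end{enumerate}

Outside the exceptional case, $P\otimes F_\nu$ is good. In the exceptional case, we deform each factor of the cube into a graph over the real axis that is horizontal near $w_j^*$ and real near $\pm\pi$, and then we remove $\Delta$. The resulting chain misses every $\Pi_l$, so it is good once $c>\max_{\partial\Delta}\im S$. These \emph{initial chains} lie in a fixed compact set, and their heights are bounded independently of $\xi$ and $\nu$. We must estimate $\int_ZG$ for each of them.

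\subsection{Weights and vector fields}
Let $X=(x-x^*)\cdot\partial_x-(y-y^*)\cdot\partial_y$. The mixed terms of the Hessian cancel in $X(\im S)$. So we can choose a small $b>0$ and $c_1>0$ such that
$$X(\im S)\le-c_1|w-w^*|^2\quad\text{and}\quad|\nabla S|\le1\qquad\text{for }|w-w^*|\le3b.$$
By convexity, at points of $\Pi_0$ at distance at least $b$ from $w^*$, the function $\im S$ decreases towards $w^*$ at rate at least $c_1b$. Take $c$ and $\gamma$ from Lemma \ref{gap}, with $\max_{\partial\Delta}\im S<c<v^*$ and $\gamma<\min(1,c_1b)$. Put $\gamma(w)=\gamma/(1+|w|)$, and let $\mathbb B(w,t)$ denote the open ball.

A \emph{weight} is a smooth function $\psi\ge c$ which satisfies $|\nabla\psi|\le\gamma(w)/2$ and is constant on each $\mathbb B(w^l,b)$. There is a weight $\psi_0$ such that $|\nabla\psi_0|\le\gamma(w)/4$, the function $\psi_0-c$ has compact support, and all initial chains are below $\psi_0$. Indeed, since $\int_0^\infty dt/(1+t)=\infty$, we can take a slowly decreasing radial function and precompose it with a map collapsing each $\mathbb B(w^l,b)$ to its center.

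We cover the support of $\psi_0-c$ by finitely many balls $U'$, each inside a larger concentric ball $U$. Near $w^l$ we use $U'=\mathbb B(w^l,2b)$ and $U=\mathbb B(w^l,3b)$. The other balls have centers outside these $U'$, are disjoint from all $\mathbb B(w^l,b)$, and are as small as is required below.

Consider a ball $U$ with center $o$, and put $J=\{j:o_j\in\pi+2\pi\ZZ\}$. We may assume that there is $l$ such that $w_j-2\pi l_j\in\Omega$ on $\overline U$ for all $j\notin J$. We may also assume that $U$ meets none of the planes, except for $\Pi_l$ when $o\in\Pi_l$. For $\nu$ supported off $J$, call $F$ \emph{pure of type $\nu$} if $\mathcal R$ in \eqref{F} is $\tau^\nu$ times a function of the $\tau_j$ with $j\in J$. To each $\nu$ we assign a vector field $X_\nu$ on $U$, by the first rule that applies.
\begin{enumerate}
\item[(A)] If $o=w^l$ and $\nu=Bl$, take the translate of $X$.
\item[(B)] If $o\in\Pi_l$ and $\nu=Bl$, take the constant unit vector pointing from $o$ to $w^l$.
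\item[(C)] If $|\nabla'S^J_{l,\nu}(o)|>\gamma(o)$, take the constant unit vector of steepest descent of $\im S^J_{l,\nu}$ at $o$ in the variables $w_j$, $j\notin J$.
\item[(D)] Otherwise take $\sum_{j\in J}y_j^2\,\partial_{x_j}$.
\end{enumerate}

\begin{lemma}\label{fields}
The balls can be chosen so that the following holds for all $\nu$. Let $F$ be pure of type $\nu$, and consider a trajectory of $X_\nu$ in $U$ starting at a point where $H_F<\infty$. Then $H_F-\psi$ is non-increasing along it, for every weight $\psi$. If the trajectory stays in $\overline{U'}$ forever, then either $H_F<c$ at its starting point, or we are in case (A) and the trajectory lies in $\Pi_l$.
\end{lemma}
\begin{proof}
In cases (A)--(C), the variables indexed by $J$ do not move, so $H_F$ varies as $\im S^J_{l,\nu}$ does. The rate of decrease is at least $|X_\nu|\gamma(w)/2$, with one exception. In case (A) inside $\mathbb B(w^l,b)$, the height is only non-increasing, but there the weights are constant. In case (C) one radius works for all $\nu$, because $\nabla'S^J_{l,\nu}(w)-\nabla'S^J_{l,\nu}(o)$ is independent of $\nu$; on $\mathbb B(w^l,3b)$ the rate is at least $\pi-1$. The assertion about trapped trajectories is clear in these three cases.

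Case (D) concerns finitely many $\nu$, and $\im S^J_{l,\nu}(o)<c$ by Lemma \ref{gap}. Since $z_j=1$ at $o$ for $j\in J$, we can shrink $U$ so that on it
$$\ln|1-z_j|+\partial_{x_j}\im Q\le-1\quad(j\in J),\qquad \im S^J_{l,\nu}+\sum_{j\in J}D(z_j)<c.$$
Only variables with $y_j\ne0$ move, and they move horizontally. Lemma \ref{height} applies to their factors $\Psi$, and $\mathcal R$ has period $2\hbar$ in them. So $H_F$ decreases at rate at least $\sum_{j\in J}y_j^2\ge|X_\nu|$.

A trapped trajectory has $y_j=0$ for all $j\in J$. For these $j$, choose $l_j$ with $w_j-2\pi l_j\in(-\pi,\pi]$. Then \eqref{nopole} and Lemma \ref{height} give $H_F\le\im S^J_{l,\nu}+\sum_{j\in J}D(z_j)<c$.
\end{proof}

Let $K$ contain the initial chains and all the balls $U$. Take $\xi$ so small that no $U$ meets a hyperplane $w_j=\pm(\pi-\xi)$ with $j\notin J$. Then all the fields $X_\nu$ are tangent to the walls and to the complex span of $P$.

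\subsection{Lowering the chains}

\begin{lemma}\label{step}
Let $\psi'\le\psi$ be weights which agree outside one of the balls $U'$. For every good chain $Z$ in $K$ below $\psi$, there is a good chain $Z'$ in $K$ below $\psi'$ with $\int_ZG-\int_{Z'}G=O(e^{c/\hbar}\sup_K|G|)$.
\end{lemma}
\begin{proof}
Let $\beta\ge0$ be a smooth function with compact support in $U$ which equals $1$ on $\overline{U'}$. Subdivide $Z$ so that every simplex meeting $\operatorname{supp}\beta$ lies in $U$. Only these simplices will be modified.

\emph{Removing denominators.} Suppose that $F_\sigma$ has a denominator $(1+\tau_j^4)^t$ with $j\notin J$. By \eqref{nopole}, $y_j$ has a constant sign $\pm$ on $\sigma$. Multiply $F_\sigma$ by $(1-\tau_j^{\mp8M})^t$, which clears this denominator. For large $M$, this changes $Z$ by a chain below $c$ and changes no critical coefficient. So we may assume that each $F_\sigma$ is a finite sum of pure functions.

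\emph{Separating types.} Put $F^0=e^{Q/i\hbar}\prod_{j\notin J}\Psi(w_j-2\pi l_j)$. On $U$, the function $\hbar\ln|F^0|$ converges locally uniformly to a continuous function. If $F$ is a finite sum of pure functions, then its components, divided by $F^0$, are the Fourier components of $F/F^0$ under real translations of the $w_j$, $j\notin J$, by at most $2\hbar$. Hence each component has height at most $H_F$ on $U$.

The part of $Z$ under consideration therefore splits as a finite sum $\sum Z_\nu$, where $Z_\nu$ is pure of type $\nu$ and below $\psi$. A simplex of $\partial Z_\nu$ that meets $\operatorname{supp}\beta$ carries the type $\nu$ component of its coefficient in $\partial Z$. By (i), it lies in a wall or is below $c$. If $o\in\Pi_l$, then $J=\emptyset$, and (ii) says that $Z_{Bl}$ misses $\Pi_l$.

\emph{Flowing.} Move each $Z_\nu$ by the flow of $\beta X_\nu$. By Lemma \ref{fields} it stays below $\psi$. Each of its points either leaves $U'$, outside which $\psi=\psi'$, or has height less than $c\le\psi'$. So each point eventually satisfies $H<\psi'$. This condition is open and is preserved by the flow. By compactness, all of $Z_\nu$ is below $\psi'$ after a finite time. Let $Z'$ be the resulting chain.

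The flows preserve the walls and do not increase heights, so $Z'$ satisfies (i). The fields in (A) and (B) are tangent to $\Pi_l$, so $Z'$ satisfies (ii). By Stokes' theorem, $\int_ZG-\int_{Z'}G$ is a sum of integrals over the cylinders swept by the moving simplices of the $\partial Z_\nu$. The integral over a cylinder in a wall is zero, and the other cylinders are below $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Take a partition of unity $\chi_1,\dots,\chi_d$ on the support of $\psi_0-c$, subordinate to the balls $U'$. For large $M$, the functions
$$c+(\psi_0-c)\Big(1-\frac{t+\chi_1+\dots+\chi_s}M\Big),\qquad0\le t<M,\quad0\le s\le d,$$
are weights. They lead from $\psi_0$ to the constant $c$ in finitely many steps, to each of which Lemma \ref{step} applies. A chain below $c$ satisfies the required estimate.
\end{proof}

\section{Asymptotics of the invariant}\label{fin}

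\subsection{The asymptotic formula}
Define
\begin{equation}\label{C}
\mathcal C_{n,m}=\sum_{\substack{\mathbf e\in\{0,1\}^k\\B\mathbf e\equiv p\ (\mathrm{mod}\ 2)}}e^{-\pi in\,\mathbf e\cdot B\mathbf e/4}\;i^{(\lambda-m\delta)\cdot\mathbf e}\prod_j\rho_j^{\mathbf e_j}.
\end{equation}
This number depends on $n$ and $m$ only through their classes modulo $8$ and $4$. With $w$ and $z$ as in Proposition \ref{saddle}, put
$$\kappa_n=\prod_j\big|D^q(qe^{-A_j/n})\big|^{-1/n}\Big|\Big(\frac{1-z_j}2\Big)^{\frac{A_j}{4\pi i}}e^{\frac{(\pi i\lambda_j-V_j)w_j}{4\pi}}\Big|.$$
It lies between two positive constants.

\begin{proposition}\label{asym}
Let $r$ be given by a periodic edge weight system, and let $\eta$ be dominant. For some $c'<\Vol(M_{\varphi,\theta_v})$,
$$\big|\Tr\Lambda^q_{\varphi,r,p_v}\big|=\kappa_n|\mathcal C_{n,m}|\,\frac{e^{\frac n{4\pi}\Vol(M_{\varphi,\theta_v^{(n)}})}}{\big|\Tor(M_\varphi,\mu_v,\theta_v^{(n)})\big|^{1/2}}\Big(1+O\Big(\frac1n\Big)\Big)+O\big(e^{\frac n{4\pi}c'}\big).$$
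\end{proposition}
\begin{proof}
Take $c$ and $K$ from Proposition \ref{descent}, and choose $a>0$ with $c'=c+(k+1)a<v^*$. Then choose $\xi$ small, and finally $N$ large. For each $\mathbf e$, sum \eqref{term} by applying Lemma \ref{poisson} in every variable.

A term involving some $\mu''$ is $O(e^{(C-2\pi N\xi)/\hbar})$, with $C$ independent of $N$. It is therefore negligible.

Consider a term involving $\mu'$ in some variables and real integrals in the others. Fix values of the former, which lie within $2\xi$ of $\pm\pi$. The remaining integrand is the restriction of some $F_\nu$ to a proper face of the cube, times an entire function. For small $\xi$, independently of $N$, this entire function is $O(e^{a/\hbar})$ on $K$. By Proposition \ref{descent}, the term is $O(e^{c'/\hbar})$.

The remaining terms are indexed by $t\in\ZZ^k$ with $|t_j|\le N$. They are bounded multiples of the integrals of $F_\nu G_n$ over the cube, where $\nu=-(B\mathbf e+p+2t)$. By Proposition \ref{descent} only $\nu=0$ matters, and this value occurs exactly when $B\mathbf e\equiv p\pmod2$. Its coefficient is the bracket in \eqref{term} times $(-1)^{t\cdot\mathbf e}=i^{(B\mathbf e+p)\cdot\mathbf e}$. Since $p\cdot\mathbf e\equiv\mathbf e\cdot B\mathbf e\pmod2$ and $n$ is odd, this is the summand in \eqref{C}. Hence
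$$\hbar^k\,\Sigma_n\prod_j\Psi(-iA_j/n)=\mathcal C_{n,m}\int_\Delta F_0G_n\,dw+O(e^{c'/\hbar}).$$
By \eqref{sc}, $|\Psi(-iA_j/n)|=|2^{A_j/4\pi i}|(1+O(1/n))$. Now apply Propositions \ref{sum} and \ref{saddle} and equation \eqref{tor}, and increase $c'$ slightly.
\end{proof}

For $LR$ and its hyperbolic character, the two constants given by this formula are $\frac1{\sqrt2}(1\pm\frac1{\sqrt3})$. They agree with those found numerically in \cite{GY}.

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{zero} and \ref{asym}, we only have to show that $\mathcal C_{n,m}\ne0$ for all $n$ and $m$. We are free to choose the logarithm $h$, since a change of $h$ by $2\pi i$ is a shift of $m$.

The two diagonals of tetrahedron $j$ have the same slope modulo $2$. Call it the \emph{class} $\pi_j\in(\ZZ/2)^2\setminus\{0\}$. If $j$ is a hinge, then $\pi_{j-1},\pi_j,\pi_{j+1}$ are distinct, and otherwise $\pi_{j-1}=\pi_{j+1}$. Thus $\pi_{j-1}+\delta_j\pi_j+\pi_{j+1}=0$, which is the second order recursion $B\mathbf e\equiv0$. So the kernel of $B$ modulo $2$ consists of the vectors $(\chi(\pi_j))_j$, where $\chi$ is a $\varphi$-invariant linear form on $(\ZZ/2)^2$.

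If the trace of $\varphi$ is odd, this kernel is zero. Then \eqref{C} has a single term, which is non-zero.

Suppose that the trace is even. With $z=-u$, the solutions of \eqref{weights} are solutions of the gluing equations of $M_\varphi$. Let $\mathcal W$ be the irreducible curve of solutions through the complete structure. It carries all but finitely many characters in the hyperbolic components. (The orientation convention is immaterial, since complex conjugation replaces $(n,m)$ by $(-n,-m)$ in what follows.)

At the complete structure, take $A=iw^*$, $V_j=\log(1-z_j^*)$ and $h=0$. The critical point equations give $\lambda=0$. Continue these logarithms analytically along $\mathcal W$. Then $\mathcal C_{n,m}$ is an algebraic function on $\mathcal W$, and it suffices to show that it is not identically zero. Let $\mathbf 1=(1,\dots,1)$. Since $B\mathbf 1\equiv\delta$, the sum \eqref{C} runs over the kernel if $m$ is odd, and over its translate by $\mathbf 1$ if $m$ is even. Note also that
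\begin{equation}\label{rho}
\rho_j^2=\frac{1+\sqrt{z_j}}{1-\sqrt{z_j}},\qquad\text{where }\sqrt{z_j}=i^ne^{-A_j/2}.
\end{equation}
At the complete structure, all $e^{-A_j/2}$ lie in the lower half-plane. So the $|\rho_j|$ are either all greater than $1$ or all less than $1$.

If $\varphi\not\equiv I\pmod2$, the sum has two terms. They have different moduli at the complete structure, and we are done.

If $\varphi\equiv I\pmod2$, let $P_1,P_2,P_3$ be the products of the $\rho_j$ over the three classes. The sum has four terms. Each is an eighth root of unity times $P_1^{t_1}P_2^{t_2}P_3^{t_3}$, where $t\in\{0,1\}^3$ and $t_1+t_2+t_3$ has a fixed parity.

Near the complete structure, \eqref{rho} is $\pm e^{\pm d_j}$, where $d_j$ is the complex distance between the diagonals of tetrahedron $j$. The sign in the exponent is the same for all $j$. The elliptic involution acts on each tetrahedron as the half-turn about the common perpendicular of its diagonals. So the perpendiculars in class $s$ join up to form a closed geodesic $g_s$, which meets the fiber once. Therefore $\operatorname{tr}^2g_s=2\pm(P_s^2+P_s^{-2})$, and this identity persists under continuation along $\mathcal W$.

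By Heusener, Porti and Su\'arez \cite{HPS} (see also \cite{Ko}), the complete structure deforms through cone structures with all angles in $(0,2\pi)$, which collapse to the Sol structure. Their characters converge to that of the abelian representation sending the base circle to a translation of length $\ln\mathsf d$, where $\mathsf d$ is the dilatation of $\varphi$. Thus $P_s^2\to\pm\mathsf d^{\pm1}$ along a sequence in $\mathcal W$. Up to a common non-zero factor, three of the four terms then tend to eighth roots of unity, and the fourth tends to a number of modulus $\mathsf d^{\pm1}$.

A sum of three eighth roots of unity has modulus in $[\sqrt2-1,3]$. On the other hand, $\varphi\equiv I\pmod2$ forces the trace to be at least $6$, so $\mathsf d\ge3+2\sqrt2$. Hence the limit of $\mathcal C_{n,m}$ is non-zero. \qed

\subsection{Proof of Theorem \ref{false}}
(1) Let $X_1=4+\sqrt{13}$, $X_2=4-\sqrt{13}$ and $t_j=-i\frac{X_j-1}{X_j+1}$. Then $X_1X_2=3$ and
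$$(t_1+t_1^{-1})(t_2+t_2^{-1})=\frac{-16}{(X_1-X_1^{-1})(X_2-X_2^{-1})}=1.$$
Choose $A_j$ and $h$ with $e^{-A_j/2}=t_j$ and $e^{h/2}=t_1+t_1^{-1}$, and put $V_j=(\delta_jh-A_j)/2$. Then $e^{V_j}=1+e^{-A_j}$, and we obtain a periodic edge weight system for $LR$ with $\lambda=0$.

Since $LR-I$ is invertible modulo $2$, its character has an $LR$-invariant lift $r$ to $\mathrm{SL}(2;\CC)$. We compute $\Tr r(\mu_v)=-e^h-e^{-h}=34/9\ne2$, so $r$ is irreducible. The irreducible characters of the figure eight knot group lie on a single curve. Hence $r$ lies in a hyperbolic component for $LR$, and so also for $\varphi=(LR)^3$.

Repeat the weights three times. For $\varphi$, the classes correspond to the residues of $j$ modulo $3$. When $m=0$, the sum \eqref{C} runs over $\mathbf 1$, for which $\mathbf e\cdot B\mathbf e=6$, and over the indicator vectors of the three classes, for which $\mathbf e\cdot B\mathbf e=2$. With $P=\rho_1\rho_2$, we get
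$$\mathcal C_{n,0}=e^{-\pi in/2}\,P\,(3-P^2).$$
By \eqref{rho}, $P^2=3$ if $n\equiv1\pmod 4$, and $P^2=1/3$ if $n\equiv3\pmod4$. By Proposition \ref{asym}, $\frac{4\pi}n\ln|\Tr\Lambda^q_{\varphi,r,p_v}|$ tends to $\Vol(M_\varphi)$ along the second class. Along the first, its upper limit is strictly smaller.

(2) Let $\Sigma'$ be a connected double cover of $\Sigma_{1,1}$. It is a twice-punctured torus. Let $\varphi'$ be a lift of a power $(LR)^d$ that fixes both punctures and acts trivially on $H^1(\Sigma';\ZZ/2)$. The cone structures for $LR$ lift to $M_{\varphi'}$. The one with both angles equal to $\theta\in[0,2\pi)$ has volume $2d\Vol(M_{LR,\theta})$. This is a continuous function of $\theta$ which is positive at $0$. It tends to $0$ as $\theta\to2\pi$, because the roots of $(E_j)$ become real.

Choose $\chi\in H^1(\Sigma';\ZZ/2)$ which is non-zero on both puncture loops. Multiplying each link by $(-1)^{\chi(\text{link})}$ defines an automorphism of the skein algebra which commutes with $\varphi'$. As $n$ is odd, it turns the representation with data $(r,p_v)$ into the one with data $((-1)^\chi r,-p_v)$. These two representations therefore have the same intertwiner. The map $r\mapsto(-1)^\chi r$ is an automorphism of the set of invariant characters, so we can take both characters to be generic.

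At both punctures, take $m_v\ge1$ with $4\pi m_v/n\to\theta>0$. The weight $-p_v$ corresponds to the pair $(h_v+\pi i,\ m_v-\frac{n+1}2)$, whose limiting angle is $2\pi-\theta$. Conjecture \ref{PW} would thus give $\Vol(M_{LR,\theta})=\Vol(M_{LR,2\pi-\theta})$, which is false for small $\theta$. \qed

\end{document}
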